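\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Div}{div}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\nobreak\smallskip\noindent}

\title{Stochastic continuity equations with conservative noise and Ladyzhenskaya--Prodi--Serrin drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the continuity equation driven by a non-linear conservative noise which may vanish at bounded densities. Gess and Smith proved well-posedness for bounded, compactly supported Sobolev drifts with $(\Div u)_-\in L^r_{t,x}$, $r>d+2$. We remove all assumptions on the divergence: it suffices that $u\in L^1_t(W^{1,1}_x)\cap L^q_t(L^p_x)$ with $p,q>2$ and $d/p+2/q<1$. The critical line $d/p+2/q=1$ is included under a symbol-type bound on the noise coefficient, and existence fails for every supercritical pair of exponents. The noise coefficient may grow polynomially. The proof rests on a hypoelliptic estimate which gives one spatial derivative to the distribution function of the solution.
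\end{abstract}

\tableofcontents

\section{Introduction}

A density $\rho$ carried by a velocity field $u$ obeys the continuity equation $\partial_t\rho+\Div(\rho u)=0$. The theory of DiPerna/Lions \cite{DL} makes two assumptions on $u$. Sobolev regularity provides a chain rule, and the bound $\Div u\in L^1_t(L^\infty_x)$ keeps mass from concentrating. The second assumption cannot simply be dropped. For instance, a compactly supported field which is smooth away from the origin and satisfies
\begin{equation}\label{eq:example}
u(x)=-x|x|^{\ell-1}\quad\text{for }|x|\le1,\qquad \ell<1,
\end{equation}
creates a point mass in finite time.

Since the work of Flandoli/Gubinelli/Priola \cite{FGP}, it has been known that linear transport noise removes such pathologies. In the linear theory the natural assumption concerns the size of $u$, not its divergence. It is the Ladyzhenskaya--Prodi--Serrin condition
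\begin{equation}\label{eq:LPS}
u\in L^q_t(L^p_x),\qquad \frac dp+\frac2q\le1.
\end{equation}
See Krylov/R\"ockner \cite{KR} for the characteristics in the subcritical case, and Beck/Flandoli/Gubinelli/Maurelli \cite{BFGM} for the SPDE up to the critical case.

This article concerns the non-linear equation
\begin{equation}\label{eq:SPDE}
\partial_t\rho+\Div(\rho u)+\nabla B(\rho)\circ\dot W=0\quad\text{on }[0,T]\times\R^d,\qquad \rho|_{t=0}=\rho_0,
\end{equation}
where $u$ is deterministic and $W$ is a $d$-dimensional Brownian motion. The coefficient $b=B'$ may vanish on a bounded set of densities, and solutions develop shocks. The closest earlier result is due to Gess/Smith \cite{GS}, who built on Gess/Maurelli \cite{GM}. They assume that
\begin{itemize}
\item $u\in L^1_t(W^{1,1}_x)\cap L^\infty_{t,x}$ has compact support;
\item $\Div u\in L^{r_0}_{t,x}$ for some $r_0>1$, and $(\Div u)_-\in L^r_{t,x}$ for some $r>d+2$;
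\item $B\in C^3$, $b$ is bounded, and $\liminf_{|v|\to\infty}|b(v)|>0$.
\end{itemize}
They prove that every $\rho_0\in L^1_x\cap L^\infty_x$ then gives rise to a unique kinetic solution, and that solutions are stable in $L^1(\Omega\times\R^d)$. Integrability assumptions on the divergence also appear in the work of Galimberti/Karlsen \cite{GK} on linear noise on manifolds. Singular drifts have been combined with non-linear conservative noise for Dean--Kawasaki equations, see \cite{JSW} and its references. Those equations contain a true diffusion, which \eqref{eq:SPDE} lacks.

Our aim is to show that \eqref{eq:LPS} governs the non-linear problem as well. We work under the following hypotheses.

\begin{Hyp}[Drift]\label{h:u}
The drift $u$ belongs to $L^1_t(W^{1,1}_x)\cap L^q_t(L^p_x)$ for some $p,q\in(2,\infty]$.
\end{Hyp}

\begin{Hyp}[Ellipticity at large densities]\label{h:b}
The flux $B$ belongs to $C^1(\R)$. There are $\lambda,\Lambda,v_0>0$ such that
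\[
\lambda\le b^2(v)\le\Lambda b^2(v')\qquad\text{whenever }|v|,|v'|\ge v_0\text{ and }\tfrac12\le v/v'\le2 .
\]
\end{Hyp}

\begin{Hyp}[Scaling]\label{h:s}
One of the following holds.
\begin{enumerate}
\item[(a)] $d/p+2/q<1$.
\item[(b)] $d/p+2/q=1$, and on $\{|v|\ge v_0\}$ the function $b$ is locally Lipschitz with $|vb'(v)|\le L|b(v)|$ for some $L>0$. If $q=\infty$, we also require $u\in C([0,T];L^d_x)$.
\end{enumerate}
\end{Hyp}

Kinetic solutions are understood as in \cite{GS}; the definition is recalled in Section \ref{sec:def}.

\begin{Thm}\label{thm:main}
Assume Hypotheses \ref{h:u}--\ref{h:s}. For every $\rho_0\in L^1_x\cap L^\infty_x$, equation \eqref{eq:SPDE} has exactly one kinetic solution. It belongs to $L^\infty_t(L^s(\Omega\times\R^d))$ for all $s\in[1,\infty)$. Any two solutions satisfy
\begin{equation}\label{eq:contr}
\|\rho^1(t)-\rho^2(t)\|_{L^1_x}\le\|\rho^1_0-\rho^2_0\|_{L^1_x}\qquad\text{a.e.\ in }\Omega\times[0,T].
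\end{equation}
\end{Thm}

The threshold in Hypothesis \ref{h:s} is sharp for each of the fluxes considered in \cite{GS}.

\begin{Thm}\label{thm:sharp}
Let $B$ satisfy Hypothesis \ref{h:b} with $b$ bounded, and let $p,q\in[1,\infty]$ satisfy $d/p+2/q>1$. There are a compactly supported $u\in L^1_t(W^{1,1}_x)\cap L^q_t(L^p_x)$ and a non-negative $\rho_0\in C^\infty_c(\R^d)$ for which \eqref{eq:SPDE} has no kinetic solution.
\end{Thm}

The case $p=q=\infty$ of Theorem \ref{thm:main} already contains the theorem of \cite{GS}, with both assumptions on the divergence and the assumption on the support deleted. For the field \eqref{eq:example}, the result of \cite{GS} requires $\ell>2/(d+2)$. Theorem \ref{thm:main} covers all $\ell>0$ if $d=1$ and all $\ell>-1$ if $d\ge2$. It also admits unbounded $b$, such as the Burgers flux $B(\rho)=\rho^2/2$.

We do not know whether the bound on $b'$ is needed on the critical line, and we do not treat exponents $p\le2$ or $q\le2$ in \eqref{eq:LPS}. For $d\ge2$, the latter restriction only excludes endpoints of the critical line.

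Let us describe the strategy. The a priori estimate of \cite{GS} treats $(\Div u)_-$ as a potential, which is absorbed by a weight built from Pucci's operator. We instead move the derivative off $u$ and onto the distribution function $\mathbb P(\rho(t,x)>v)$, which turns out to be regular in $x$. To prove this, we mollify in $v$ at a scale adapted to the spatial frequency. This device comes from hypoelliptic estimates and averaging lemmas, see Bouchut \cite{Bou} and, for the use of the regularity of the kinetic function in $v$, Jabin/Perthame \cite{JP}. We combine it with Bony's paraproduct decomposition and an iteration over levels in the style of De Giorgi. On the critical line we add an energy estimate in the spirit of \cite{BFGM}. The uniqueness proof follows the scheme of \cite{P,GM,GS}. The new point there is that our regularity estimate also controls the flux through $|v|=\infty$.

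\subsection{Notation}
Subscripts indicate variables, so that $L^q_t(L^p_x)=L^q([0,T];L^p(\R^d))$. The operators $\nabla,\Div,\Delta$ act on $x$. The symbol $\iint$ denotes integration in $(x,v)$, and Lebesgue differentials are often omitted. For a measure $\mu$ in $(t,x,v)$, we write $\|\mu\|$ for its total variation and $\int_{[0,t]}\cdots d\mu$ for the integral over times in $[0,t]$. For $A\subset\R$ we put $\mu(A)=\mu(\{t<T,\ v\in A\})$. Functions and measures are extended by zero to $t<0$, and distributional equations are posed for $t\in(-\infty,T)$. The filtration is the augmented filtration of $W$. We set
\[
D=\Div u,\qquad a=\tfrac12b^2,\qquad I=(1,2),\qquad J=(\tfrac12,4),
\]
\[
\cT g=\Div(ug)-\partial_v(vDg),\qquad \cL g=\partial_tg+\cT g-a(v)\Delta g .
\]
On smooth functions, $\cT=u\cdot\nabla-vD\partial_v$.

Fix a smooth radial function of $\xi\in\R^d$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $S_j$ be the Fourier multiplier in $x$ obtained by evaluating it at $2^{-j}\xi$. Put $P_0=S_0$, $P_j=S_j-S_{j-1}$ for $j\ge1$, and $\tilde P_j=\sum_{i\ge0,\,|i-j|\le2}P_i$. See \cite[Chapter 2]{BCD} for Bernstein's inequalities and the other standard properties of these operators.

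\subsection{Structure of the article}
The rest of this section contains the definitions and an informal account of the main estimate. Section \ref{sec:ex} proves the regularity estimate and constructs generalized kinetic solutions. Section \ref{sec:un} completes the proof of Theorem \ref{thm:main}. The appendix proves Theorem \ref{thm:sharp}.

\subsection{Kinetic solutions}\label{sec:def}
Let $\chi(\rho,v)=1_{v<\rho}-1_{v<0}$. Call a function $f(x,v)$ \emph{admissible} if $f+1_{v<0}$ takes values in $[0,1]$ and is non-increasing in $v$. Admissible functions form a convex, weak-$*$ closed subset of $L^\infty_{x,v}$.

A \emph{kinetic measure} is a random non-negative measure $m$ on $[0,T]\times\R^{d+1}$ with two properties. First, $\E(\int|v|^s\,dm)^r<\infty$ for all $s\ge0$ and $r\ge1$. Second, $t\mapsto\int_{[0,t]}\varphi\,dm$ is predictable for all $\varphi\in C_c^\infty(\R^{d+1})$.

\begin{Def}\label{def:sol}
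Let $f_0$ be admissible, integrable, and zero for large $|v|$. A weak-$*$ predictable process $f$ of admissible functions is a \emph{generalized kinetic solution} starting from $f_0$ if
\begin{equation}\label{eq:mom}
\E\Big(\int_0^T\!\!\iint(1+|v|^s)|f|\Big)^r<\infty\qquad\text{for all }s\ge0,\ r\ge1,
\end{equation}
and there is a kinetic measure $m$ such that for each $\varphi\in C^1([0,T];C_c^\infty(\R^{d+1}))$, a.e.\ in $\Omega\times[0,T]$,
\begin{align}
\iint f(t)\varphi(t)&=\iint f_0\varphi(0)+\int_0^t\!\!\iint f\,(\partial_t\varphi+\cT\varphi+a\Delta\varphi)\notag\\
&\quad+\int_0^t\Big(\iint fb\nabla\varphi\Big)\cdot dW-\int_{[0,t]}\partial_v\varphi\,dm.\label{eq:weak}
\end{align}
A measurable function $\rho$ is a \emph{kinetic solution} of \eqref{eq:SPDE} if $\chi(\rho)$ is a generalized kinetic solution starting from $\chi(\rho_0)$.
\end{Def}

The means $\bar f=\E f$ and $\bar m=\E m$ satisfy
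\begin{equation}\label{eq:mean}
\cL\bar f=\delta_{t=0}f_0+\partial_v\bar m .
\end{equation}
We record two facts about equations $\cL g=\partial_v\mu_1+\mu_0$, where $g\in L^1\cap L^\infty$ and $\mu_0,\mu_1$ are finite measures. First, removing a cutoff in $x$ gives, for $\phi\in C_c^\infty(\R)$ and a.e.\ $t$,
\begin{equation}\label{eq:bal}
\iint\phi(v) g(t)=\int_{[0,t]}\phi\,d\mu_0-\int_{[0,t]}\phi'\,d\mu_1-\int_0^t\!\!\iint vD\phi'g .
\end{equation}
Second, let $K>0$ and let $\cL^K$ denote $\cL$ with $a(v)$ replaced by $a(Kv)$. Then $g^K(t,x,v)=g(t,x,Kv)$ solves
\begin{equation}\label{eq:scale}
\cL^Kg^K=\partial_v\mu_1^K+\mu_0^K,
\end{equation}
where $\mu_1^K$ and $\mu_0^K$ are the images of $K^{-2}\mu_1$ and $K^{-1}\mu_0$ under $v\mapsto v/K$.

Finally, replacing $f(v),m(v),b(v)$ by $-f(-v),m(-v),b(-v)$ preserves the definition and the hypotheses. Hence estimates at large $|v|$ need only be proved for $v>0$.

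\subsection{The formal a priori estimate}
This subsection is motivation only. For $K>0$, integrating \eqref{eq:mean} over $\{v>K\}$ gives
\[
\frac{d}{dt}\,\E\int(\rho-K)_+\,dx+\int\bar m(t,x,K)\,dx=K\int u\cdot\nabla\bar f(t,x,K)\,dx .
\]
We therefore need one derivative of $\bar f$. Since $\bar f$ is monotone in $v$, averaging it over a $v$-interval of length $\delta$ produces an error of order $\delta$ in $L^1_v$. The same is true of replacing $a$ by its average, however fast $a$ oscillates. The averaged function solves a heat equation with a source of size $\bar m/\delta$. At frequency $2^j$ this suggests
\[
|P_j\bar f|\lesssim\delta\,|\partial_v\bar f|+\delta^{-1}4^{-j}\,\bar m .
\]
The best choice of $\delta$ gives $2^j|P_j\bar f|\lesssim(|\partial_v\bar f|\,\bar m)^{1/2}$. Thus the missing derivative is controlled by the square root of the dissipation, and can be absorbed on the left. It remains to sum over $j$. This requires an arbitrarily small amount of regularity of $u$, which Hypothesis \ref{h:u} supplies by interpolation.

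\section{Existence of generalized kinetic solutions}\label{sec:ex}

\subsection{A regularity estimate}\label{sec:reg}
In this subsection we assume only Hypotheses \ref{h:u} and \ref{h:b}. Implicit constants depend on $u$ only through its norms in Hypothesis \ref{h:u}, and on $b$ only through $\lambda$ and $\Lambda$.

Define $\bar p,\bar q$ by $1/\bar p=\nu+(1-\nu)/p$ and $1/\bar q=\nu+(1-\nu)/q$. We fix $\nu\in(0,1)$ so small that $\bar p,\bar q\in(2,\infty)$ and, if Hypothesis \ref{h:s}(a) holds, $d/\bar p+2/\bar q<1$. With primes denoting conjugate exponents, set
\[
U=L^{\bar q}_t(L^{\bar p}_x),\quad Y=L^{\bar q'}_t(L^{\bar p'}_x),\quad X=L^\alpha_t(L^\beta_x),\qquad \frac1\alpha=1-\frac2{\bar q},\quad\frac1\beta=1-\frac2{\bar p}.
\]
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|FG\|_Y\le\|F\|_U\|G\|_X,\qquad \big\||FG|^{1/2}\big\|_Y\le\|F\|_X^{1/2}\|G\|_{L^1_{t,x}}^{1/2}.
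\end{equation}
We have $\|P_jD\|_{L^1_{t,x}}\lesssim1$ and $\|P_jD\|_{L^q_t(L^p_x)}\lesssim2^j$. By interpolation,
\begin{equation}\label{eq:PD}
\|P_jD\|_U\lesssim2^{(1-\nu)j},\qquad \|u\|_U+2^{-j}\|S_jD\|_U\lesssim1 .
\end{equation}
For an interval $A$ and a bounded function $g(t,x,v)$, define
\[
[g]_A=\sup_{j\ge0}\,2^j\Big\|\int_A|P_jg|\,dv\Big\|_Y .
\]
This quantity controls the last term of \eqref{eq:bal}.

\begin{Lem}[Flux estimate]\label{lem:flux}
Let $g$ be bounded with $[g]_I<\infty$, and let $\psi=\psi(v)$ satisfy $|\psi|\le1_I$. Then
\[
\sup_{t\le T}\Big|\int_0^t\!\!\iint D\psi g\Big|\lesssim[g]_I^{1-\nu}\,\Big\|\int_I|g|\,dv\Big\|_Y^\nu\lesssim[g]_I .
\]
\end{Lem}

\begin{proof}
Let $y=\|\int_I|g|\,dv\|_Y$. Summing over frequencies gives $y\le2[g]_I$. The series $\sum_jP_jD$ converges to $D$ in $L^1_{t,x}$, and $P_j=\tilde P_jP_j$. Hence the integral equals $\sum_j\int_0^t\iint\psi\,P_jD\,\tilde P_jg$. By \eqref{eq:PD}, this is bounded by a constant times
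\[
\sum_{j\ge0}2^{(1-\nu)j}\min\{2^{-j}[g]_I,\,y\}\lesssim[g]_I^{1-\nu}y^\nu.\qedhere
\]
\end{proof}

The next lemma is the main tool of the article. It uses no modulus of continuity of $a$.

\begin{Lem}[Regularity estimate]\label{lem:reg}
Let $K\ge2v_0$. Let $g$ be a bounded function and $\mu_0,\mu_1$ finite measures on $(-\infty,T)\times\R^d\times J$, all vanishing for $t<0$. Suppose that
\[
\cL^Kg=\partial_v\mu_1+\mu_0,\qquad \|g(t,x,\cdot)\|_{L^1(J)}+|\partial_vg(t,x,\cdot)|(J)\le N(t,x),
\]
where $N\in X\cap L^1_{t,x}$. Then
\begin{equation}\label{eq:reg}
[g]_I\lesssim\|N\|_X^{1/2}\Big(\|N\|_{L^1_{t,x}}+\|\mu_0\|+\|\mu_1\|+\min\big\{\|Dg\|_{L^1},[g]_J\big\}\Big)^{1/2}+\|N\|_X ,
\end{equation}
with a constant independent of $K$.
\end{Lem}

\begin{proof}
Put $G_j=\int_I|P_jg|\,dv$ and $\Xi_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. Clearly
\begin{equation}\label{eq:triv}
G_j\lesssim\Xi_j*_xN .
\end{equation}
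Together with \eqref{eq:holder}, this handles $j=0$. From now on fix $j\ge1$.

\step{Step 1: Decomposition of the drift}
We claim that
\begin{equation}\label{eq:dec}
P_j(Dg)=P_j(D_jg+Z_j),\qquad\|D_j\|_U\lesssim2^j,\qquad\|Z_j\|_{L^1}\lesssim\min\{\|Dg\|_{L^1},[g]_J\},
\end{equation}
for some $D_j(t,x)$ and $Z_j(t,x,v)$. If the first entry attains the minimum, take $D_j=0$ and $Z_j=Dg$. Otherwise take
\[
D_j=S_{j+3}D,\qquad Z_j=\sum_{i\ge j+4}P_iD\,\tilde P_ig .
\]
For $i\ge j+4$, the spectrum of $P_iD\,(g-\tilde P_ig)$ lies in $\{|\xi|\ge2^{i-2}\}$, so $P_j$ annihilates this product. This gives the identity in \eqref{eq:dec}. By \eqref{eq:PD}, we have $\|D_j\|_U\lesssim2^j$ and $\|Z_j\|_{L^1}\lesssim\sum_i2^{-\nu i}[g]_J$. The claim follows.

Write $c(v)=a(Kv)$ and $\tilde\mu_1=\mu_1+vZ_j$. The equation for $g$ now yields
\begin{equation}\label{eq:Pj}
(\partial_t-c\Delta)P_jg=P_j\big(\partial_v\tilde\mu_1+\mu_0+D_j\partial_v(vg)-\Div(ug)\big).
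\end{equation}
By Hypothesis \ref{h:b}, the number $c_*=\inf_Jc$ satisfies $c_*\ge\lambda/2$, and $c\le\Lambda^3c_*$ on $J$.

\step{Step 2: Smoothing in velocity}
For $0<\delta<1/2$, let a superscript $\delta$ denote convolution in $v$ with a standard mollifier supported in $[-\delta,\delta]$. Set $R=(cg)^\delta-c^\delta g^\delta$. For a.e.\ $v\in I$, both $|g-g^\delta|(v)$ and $|R(v)|/(\Lambda^3c_*)$ are at most $|\partial_vg|([v-\delta,v+\delta])$. Therefore
\begin{equation}\label{eq:comm}
\int_I|g-g^\delta|\,dv\lesssim\delta N,\qquad\int_I|R|\,dv\lesssim c_*\delta N .
\end{equation}
For each fixed $v\in I$, mollifying \eqref{eq:Pj} gives a heat equation with constant diffusivity $c^\delta(v)\ge c_*$:
\begin{equation}\label{eq:heat}
(\partial_t-c^\delta(v)\Delta)P_jg^\delta=P_j\big(\Delta R+\partial_v\tilde\mu_1^\delta+\mu_0^\delta+D_j(\partial_v(vg))^\delta-\Div(ug^\delta)\big).
\end{equation}

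\step{Step 3: A pointwise bound}
For $l=0,1,2$ and $\tau\ge0$, the kernel of $\nabla^le^{\tau\Delta}P_j$ is bounded by $C2^{lj}e^{-4^j\tau/8}\,\Xi_j$. Indeed, after scaling, the symbol is supported in $\{1/2\le|\xi|\le2\}$ and its derivatives of order at most $d+1$ are $O(e^{-4^j\tau/8})$. Consequently the kernel of $\nabla^le^{tc^\delta(v)\Delta}P_j$ is bounded by $Cc_*^{-1}2^{(l-2)j}\mathcal K(t,x)$, where
\[
\mathcal K(t,x)=1_{t>0}\,c_*4^je^{-c_*4^jt/8}\,\Xi_j(x),\qquad\|\mathcal K\|_{L^1(\R^{1+d})}\lesssim1 .
\]
Note that $\mathcal K$ depends on neither $v$ nor $\delta$.

Let $M$ be the $(t,x)$-marginal of $|\mu_0|+|\tilde\mu_1|$, and let $H=(|u|+2^{-j}|D_j|)N$. Apply Duhamel's formula to \eqref{eq:heat}, take absolute values and integrate over $v\in I$. Using \eqref{eq:comm} and $c_*\ge\lambda/2$, we obtain
\[
G_j\lesssim\delta\,(\Xi_j*_xN+\mathcal K*N)+\delta^{-1}4^{-j}\,\mathcal K*M+2^{-j}\,\mathcal K*H .
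\]
By \eqref{eq:triv}, this also holds for $\delta\ge1/2$. Outside a single null set of $(t,x)$, it thus holds for all rational $\delta>0$. We may therefore optimize in $\delta$ at each point:
\[
2^jG_j\lesssim(\Xi_j*_xN+\mathcal K*N)^{1/2}(\mathcal K*M)^{1/2}+\mathcal K*H .
\]
Young's inequality and \eqref{eq:holder} give
\[
2^j\|G_j\|_Y\lesssim\|N\|_X^{1/2}\|M\|^{1/2}+(\|u\|_U+2^{-j}\|D_j\|_U)\|N\|_X .
\]
In view of \eqref{eq:dec}, this proves \eqref{eq:reg}.
\end{proof}

\subsection{A priori estimates}
We now assume Hypotheses \ref{h:u}--\ref{h:s} and regularize the coefficients. Let $u_n$ be obtained by cutting off $u$ in $x$ and mollifying in $(t,x)$. Then $u_n$ is smooth with compact support, $u_n\to u$ in $L^1_t(W^{1,1}_x)$, and $\|u_n\|_{L^q_t(L^p_x)}\le\|u\|_{L^q_t(L^p_x)}$.

Let $b_n$ be the mollification at scale $1/n$ of $v\mapsto b(\max\{-n,\min\{v,n\}\})$. Then $b_n$ is smooth, is constant near $\pm\infty$, and tends to $b$ locally uniformly. Since $b$ has a constant sign on each component of $\{|v|\ge v_0\}$, the functions $b_n$ with $n$ large satisfy our assumptions on $b$, after enlarging $v_0,\Lambda,L$ independently of $n$.

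The theorem of \cite{GS} stated in the introduction provides a kinetic solution $\rho_n$ for the data $(u_n,b_n,\rho_0)$. Write $f_n=\chi(\rho_n)$ and let $m_n$ be the kinetic measure, which we may take to vanish on $\{t=T\}$. The solution is constructed in \cite[Section 2]{GS} as a weak limit of BGK approximations, and it inherits their bounds: a.e.\ in $\Omega\times[0,T]$,
\begin{equation}\label{eq:basic}
\|\rho_n(t)\|_{L^1_x}\le\|\rho_0\|_{L^1_x},\qquad\|\rho_n(t)\|_{L^\infty_x}\le\|\rho_0\|_{L^\infty_x}\exp(T\|\Div u_n\|_{L^\infty_{t,x}}).
\end{equation}
The second bound will only be used qualitatively. In the rest of this section, constants may depend on $u,b,\rho_0,T$, but not on $n$.

Let $\zeta(v)$ be smooth, with $\zeta'$ compactly supported. By \eqref{eq:basic}, we may use $\zeta$ in \eqref{eq:weak} after removing cutoffs in $x$ and $v$. This gives, a.e.\ in $\Omega\times[0,T]$,
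\begin{equation}\label{eq:path}
\iint\zeta f_n(t)+\int_{[0,t]}\zeta'\,dm_n=\iint\zeta\chi(\rho_0)-\int_0^t\!\!\iint v\,\zeta'f_n\Div u_n .
\end{equation}
Taking $\zeta(0)=0$ and $1_{[-K,K]}\le\zeta'\le1_{[-2K,2K]}$, so that $\zeta f_n\ge0$, we find
\begin{equation}\label{eq:mas}
m_n([-K,K])\lesssim K^2\qquad\text{almost surely, for }K\ge1 .
\end{equation}

\begin{Prop}\label{prop:ap}
For every $s\ge0$ there is a constant $C_s$, independent of $n$, such that
\[
\operatorname*{ess\,sup}_{t\le T}\,\E\iint|v|^s|f_n(t)|+\E\int|v|^s\,dm_n\le C_s .
\]
\end{Prop}

\begin{proof}
We drop the index $n$ and consider $v>0$, where $\bar f=\mathbb P(\rho>v)$.

\step{Step 1: Dyadic levels}
Fix an integer $k_0$ such that $v_1:=2^{k_0-3}\ge\max\{1,v_0,\|\rho_0\|_{L^\infty_x}\}$. Let $\gamma\ge1$ be a parameter; implicit constants are independent of $\gamma$ and $k$. Define
\[
g_k=e^{-\gamma t}\bar f(t,x,2^kv),\qquad N_k=\int_Ig_k\,dv,\qquad\Gamma_k=[g_k]_I .
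\]
Let $\mu_k$ be the image of $4^{-k}e^{-\gamma t}\bar m$ under $v\mapsto2^{-k}v$. For $k\ge k_0$, equations \eqref{eq:mean} and \eqref{eq:scale} give
\begin{equation}\label{eq:gk}
\cL^{2^k}g_k=\partial_v\mu_k-\gamma g_k\qquad\text{on }\{v>1/8\}.
\end{equation}
Set
\[
\cE_k=\|N_k\|_{L^\infty_t(L^1_x)}+\gamma\|g_k\|_{L^1([0,T]\times\R^d\times J)}+\mu_k(J).
\]
It suffices to prove the following claim:
\begin{equation}\label{eq:goal}
\text{for each $s$ there are $\gamma,C$, independent of $n$, with }\cE_k\le C2^{-sk}\text{ for }k\ge k_0+2 .
\end{equation}
Indeed, $\iint 1_{2^kI}\bar f(t)\le e^{\gamma T}2^k\cE_k$ and $\bar m(2^kJ)\le e^{\gamma T}4^k\cE_k$, while bounded $v$ are covered by \eqref{eq:basic} and \eqref{eq:mas}.

Choose a smooth non-decreasing $\zeta$ which vanishes for $v\le1/4$, is constant for $v\ge8$, and satisfies $\zeta,\zeta'\ge1$ on $J$. Use $\zeta(2^{-k}v)$ in \eqref{eq:path}, take expectations, and insert the weight $e^{-\gamma t}$. For $k\ge k_0$ and a.e.\ $t$ we get
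\[
\iint\zeta g_k(t)+\gamma\int_0^t\!\!\iint\zeta g_k+\int_{[0,t]}\zeta'\,d\mu_k=-\int_0^t\!\!\iint vD\zeta'g_k .
\]
Since $0\le g_k\le1$, this shows that $\cE_k\lesssim1$. We may also split $(1/4,8)$ into five dyadic intervals, rescale each to $I$, and apply Lemma \ref{lem:flux}. This gives
\begin{equation}\label{eq:E}
\cE_k\lesssim\sum_{|l-k|\le2}\Gamma_l^{1-\nu}\|N_l\|_Y^\nu\lesssim\sum_{|l-k|\le2}\Gamma_l\qquad(k\ge k_0+2),
\end{equation}
provided that the $\Gamma_l$ are finite, which we check next.

By monotonicity, $0\le g_k\le N_{k-2}$ on $J$, and the variation of $g_k$ on $J$ is at most $N_{k-2}$. Hence Lemma \ref{lem:reg} applies to \eqref{eq:gk} with $N=5N_{k-2}$. It yields, for $k\ge k_0$,
\begin{equation}\label{eq:G}
\Gamma_k\lesssim\|N_{k-2}\|_X^{1/2}\Big(\|N_{k-2}\|_{L^1_{t,x}}+\cE_k+\min\Big\{1,\sum_{|l-k|\le1}\Gamma_l\Big\}\Big)^{1/2}+\|N_{k-2}\|_X .
\end{equation}
For $l\ge0$ we have $N_l\le1$ and $\|N_l\|_{L^\infty_t(L^1_x)}\le\|\rho_0\|_{L^1_x}$. Thus $\|N_l\|_X\lesssim1$, and
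\begin{equation}\label{eq:crude}
\Gamma_k\lesssim1\qquad(k\ge k_0).
\end{equation}

\step{Step 2: The subcritical case}
Assume Hypothesis \ref{h:s}(a). We first show that
\begin{equation}\label{eq:sob}
\|N_k\|_X\lesssim\varepsilon(\gamma)(\cE_k+\Gamma_k),\qquad\text{where }\varepsilon(\gamma)\to0\text{ as }\gamma\to\infty .
\end{equation}
Let $\theta=\bar q'/\alpha=(\bar q-2)/(\bar q-1)\in(0,1)$ and $1/r=1-\theta/\bar p$. Interpolating between $\|P_jN_k\|_Y\le2^{-j}\Gamma_k$ and $\|P_jN_k\|_{L^\infty_t(L^1_x)}\lesssim\cE_k$ gives
\[
\|P_jN_k\|_{L^\alpha_t(L^r_x)}\lesssim2^{-\theta j}(\cE_k+\Gamma_k).
\]
Since $1/r-1/\beta=(2-\theta)/\bar p=\bar q'/\bar p$, Bernstein's inequality yields
\[
\|P_jN_k\|_X\lesssim2^{-c_0j}(\cE_k+\Gamma_k),\qquad c_0=\bar q'\Big(1-\frac d{\bar p}-\frac2{\bar q}\Big)>0 .
\]
On the other hand, $\|N_k\|_{L^1_{t,x}}\le\cE_k/\gamma$. Hence $\|N_k\|_{L^\alpha_t(L^1_x)}\le\gamma^{-1/\alpha}\cE_k$, and so $\|P_jN_k\|_X\lesssim2^{jd}\gamma^{-1/\alpha}\cE_k$. This proves \eqref{eq:sob} with
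\[
\varepsilon(\gamma)=\sum_{j\ge0}\min\{2^{-c_0j},\,2^{jd}\gamma^{-1/\alpha}\}.
\]

Now insert \eqref{eq:sob} and $\|N_{k-2}\|_{L^1_{t,x}}\le\cE_{k-2}$ into \eqref{eq:G}, and bound $\cE_k$ and $\cE_{k-2}$ by \eqref{eq:E}. We obtain
\[
\Gamma_k\le C\big(\varepsilon(\gamma)^{1/2}+\varepsilon(\gamma)\big)\sum_{l=k-4}^{k+2}\Gamma_l\qquad(k\ge k_0+4).
\]
Given $s$, choose $\gamma$ so that $7\cdot2^{4s}C(\varepsilon(\gamma)^{1/2}+\varepsilon(\gamma))\le1/2$. The quantity $Q=\sup_{k\ge k_0}2^{sk}\Gamma_k$ is finite, because $g_k=0$ on $I$ for large $k$ by \eqref{eq:basic}. Using \eqref{eq:crude} for the first four levels, we find $Q\le C'2^{s(k_0+3)}+Q/2$. Thus $Q$ is bounded uniformly in $n$, and \eqref{eq:goal} follows from \eqref{eq:E}.

\step{Step 3: The critical case}
Assume Hypothesis \ref{h:s}(b) and take $\gamma=1$. For every $\eta>0$ there is a function $c_\eta$, bounded in $L^1(0,T)$ uniformly in $n$, such that
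\begin{equation}\label{eq:form}
\int|u(t)|^2z^2\,dx\le\eta\|\nabla z\|_{L^2_x}^2+c_\eta(t)\|z\|_{L^2_x}^2\qquad\text{for all }z\in H^1(\R^d).
\end{equation}
For $q<\infty$ this follows from the inequalities of H\"older, Gagliardo--Nirenberg and Young, with $c_\eta=C_\eta\|u(t)\|_{L^p_x}^q$. For $q=\infty$ we have $p=d\ge3$. By continuity in time, the original drift is the sum of a bounded field and a field which is arbitrarily small in $L^\infty_t(L^d_x)$. The regularization preserves this splitting, and Sobolev's inequality gives \eqref{eq:form}.

For $v>v_1$ put $h=\int_v^\infty\bar f\,dv'=\E(\rho-v)_+$. Integrate \eqref{eq:mean} over $(v,\infty)$ and use $\bar m\ge0$ to get
\[
\partial_th+\Div(uh)-vD\partial_vh\le\Delta\Big(ah+\int_v^\infty a'h\,dv'\Big).
\]
The functions $h$ and $\partial_vh$ belong to $L^2_{t,x,v}$ and vanish for large $v$. As $u$ is smooth, Friedrichs' lemma shows that the mollification $h_\ep$ of $h$ in $x$ satisfies the same inequality, up to an error which tends to zero in $L^2$ as $\ep\to0$.

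Let $\kappa(v)=(v-v_1)^s$ with $s\ge\max\{2,10L\}$. In the remainder of the proof, integrals in $v$ are over $v>v_1$. Multiply the inequality by $\kappa h_\ep\ge0$, which is justified by mollifying in $t$, and integrate by parts. With $\Theta=(\kappa a)^{1/2}|\nabla h_\ep|$, we find for a.e.\ $t$ that
\begin{align}
\frac12\iint\kappa h_\ep^2(t)+\int_0^t\!\!\iint\Theta^2&\le\int_0^t\!\!\iint\kappa|\nabla h_\ep|\int_v^\infty|a'||\nabla h_\ep|\,dv'\notag\\
&\quad+\int_0^t\!\!\iint\big(\kappa+(v\kappa)'\big)h_\ep\,u\cdot\nabla h_\ep+o(1).\label{eq:energy}
\end{align}
For $v'=yv$ with $y\ge1$, we have
\[
|a'(v')|\le2La(v')/v',\qquad a(v')\le y^{2L}a(v),\qquad\kappa(v)\le y^{-s}\kappa(v').
\]
At fixed $(t,x)$, the first term on the right of \eqref{eq:energy} is therefore at most
\[
2L\int_1^\infty y^{L-s/2-1}\int\Theta(v)\Theta(yv)\,dv\,dy\le\frac{4L}{s+1-2L}\int\Theta^2\,dv\le\frac12\int\Theta^2\,dv .
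\]
For the second term, note that $(\kappa+(v\kappa)')^2/\kappa\le C_s(\kappa+1_{(v_1,v_1+1)})$. Moreover $h(v)\le h(v+1)+\pi$ and $\kappa(v+1)\ge1$, where $\pi=\mathbb P(\rho>v_1)\le\min\{1,\E|\rho|\}$. Since $a\ge\lambda/2$, Young's inequality bounds the second term by
\[
\frac14\int_0^t\!\!\iint\Theta^2+C_s\int_0^t\!\!\iint\kappa|u|^2h_\ep^2+C_s\int_0^T\!\!\int|u|^2\pi_\ep^2 .
\]
The last integral is at most $\|u\|_U^2\|\pi\|_X\lesssim1$. To the middle integral we apply \eqref{eq:form} for each $v$, with $\eta$ small enough to absorb the gradient. Gronwall's inequality and the limit $\ep\to0$ then give
\[
\operatorname*{ess\,sup}_{t\le T}\iint\kappa h^2(t)\le C_s .
\]
For $k\ge k_0$ and $v\in(2^{k-1},2^k)$, we have $N_k\le h(v)$ and $\kappa(v)\ge2^{s(k-2)}$. Hence $\|N_k\|_{L^\infty_t(L^2_x)}\le C_s2^{-sk/2}$. Interpolation with $L^\infty_t(L^1_x)$ gives $\|N_k\|_Y\le C_s2^{-sk/\bar p}$. The first inequality in \eqref{eq:E}, together with \eqref{eq:crude}, now yields $\cE_k\le C_s2^{-\nu sk/\bar p}$. Since $s$ is arbitrarily large, \eqref{eq:goal} follows.
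\end{proof}

\subsection{Passage to the limit}

\begin{Prop}\label{prop:gen}
A subsequence of $f_n$ converges weak-$*$ in $L^\infty(\Omega\times[0,T]\times\R^{d+1})$ to a generalized kinetic solution $f$ starting from $\chi(\rho_0)$. The limit satisfies the bounds of Proposition \ref{prop:ap}.
\end{Prop}

\begin{proof}
By $|f_n|\le1$, \eqref{eq:mas} and a diagonal argument, we may assume that $f_n\to f$ weak-$*$, and that $m_n\to m\ge0$ weak-$*$ in the dual of $L^1(\Omega;C_0([0,T]\times\R^d\times(-K,K)))$ for every $K$. The limit $f$ is predictable and admissible. The bound $\iint|f(t)|\le\|\rho_0\|_{L^1_x}$, the bound \eqref{eq:mas} and the bounds of Proposition \ref{prop:ap} pass to the limit.

Higher moments in $\omega$ follow from the almost sure bounds. H\"older's inequality gives
\[
\Big(\int_0^T\!\!\iint|v|^s|f|\Big)^r\le(T\|\rho_0\|_{L^1_x})^{r-1}\int_0^T\!\!\iint|v|^{sr}|f|,
\]
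which proves \eqref{eq:mom}. Similarly, $M_k=m(\{2^k\le|v|<2^{k+1}\})$ satisfies $\E M_k^r\le(C4^k)^{r-1}\E M_k$. This decays faster than any power of $2^{-k}$, so $m$ has all the required moments.

Multiply \eqref{eq:weak} for $f_n$ by a bounded measurable function of $(\omega,t)$ and integrate. We have $u_n\to u$ and $\Div u_n\to D$ in $L^1_{t,x}$, and $b_n\to b$ locally uniformly. Moreover, the It\^o integral is weakly continuous on $L^2$. Hence every term converges, and $(f,m)$ satisfies \eqref{eq:weak}.

Finally, $\int_{[0,t]}\varphi\,dm$ is a weak limit in $L^2(\Omega\times[0,T])$ of predictable processes. Being right-continuous, it is adapted. It is therefore predictable, since the filtration is Brownian.
\end{proof}

\section{Existence and uniqueness of kinetic solutions}\label{sec:un}

The following lemma is proved in \cite{GS} for bounded $b$ and $\Div u\in L^{r_0}_{t,x}$ with $r_0>1$. Its first two steps adapt the argument given there. The third step replaces the extra integrability of $\Div u$ by Lemma \ref{lem:reg}.

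\begin{Lem}[Renormalization]\label{lem:ren}
Assume Hypotheses \ref{h:u} and \ref{h:b}. Every generalized kinetic solution satisfies
\[
\E\iint\big(|f|-f^2\big)(t)\le\iint\big(|f_0|-f_0^2\big)\qquad\text{for a.e.\ }t\in[0,T].
\]
\end{Lem}

\begin{proof}
For $t\ge0$ let $F=f+1_{v<0}$, and let $F_0=f_0+1_{v<0}$. Since $\cT1_{v<0}=0$, the function $F$ also satisfies \eqref{eq:weak}, with datum $F_0$. Put
\[
w=\E[F-F^2]=\E[|f|-f^2],\qquad w_0=|f_0|-f_0^2 .
\]
Then $0\le w\le\min\{1,\E|f|\}$. In Steps 1 and 2 we prove that
\begin{equation}\label{eq:w}
\cL w=\delta_{t=0}w_0+\partial_v\hat m-\sigma,\qquad|\hat m|\le\bar m,\qquad\sigma\ge0,
\end{equation}
for some Radon measures $\hat m$ and $\sigma$.

\step{Step 1: It\^o's formula}
The right-hand side of \eqref{eq:weak} is c\`adl\`ag in $t$. Using a countable dense family of test functions, as in \cite{DV}, we choose a weak-$*$ c\`adl\`ag version of $F$ on $[0,T)$, with $F(0-)=F_0$. Its values and left limits lie in $[0,1]$ and are non-increasing in $v$.

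Let the superscripts $\ep$ and $\delta$ denote mollification in $x$ and in $v$, respectively. For fixed $(x,v)$, the process $V=F^{\ep\delta}$ is a semimartingale with
\[
dV=\big(-\cT V-\mathcal C+\Delta(aF)^{\ep\delta}\big)dt-\nabla(bF)^{\ep\delta}\cdot dW+\partial_vm^{\ep\delta}(dt),
\]
where $\mathcal C=(\cT F)^{\ep\delta}-\cT F^{\ep\delta}$. In It\^o's formula for $V^2$, the measure contributes $\hat V\partial_vm^{\ep\delta}(dt)$, jumps included, where $\hat V(t)=V(t)+V(t-)$. Since $\partial_v\hat V\le0$, this contribution is at least $\partial_v(\hat Vm^{\ep\delta})$. Taking expectations, we obtain in the sense of distributions
\begin{align}
(\partial_t+\cT)\E V^2&\ge\delta_{t=0}(F_0^{\ep\delta})^2+\E\big[2V\Delta(aF)^{\ep\delta}+|\nabla(bF)^{\ep\delta}|^2\big]\notag\\
&\quad-2\E[V\mathcal C]+\partial_v\E[\hat Vm^{\ep\delta}].\label{eq:ito}
\end{align}

\step{Step 2: Commutators}
Let $G=(\partial_v(vF))^\delta$. Then $\mathcal C=\mathcal C_1-\mathcal C_2-\mathcal C_3$, where
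\begin{gather*}
\mathcal C_1=\big[(\Div(uF))^\ep-\Div(uF^\ep)\big]^\delta,\qquad\mathcal C_2=(DG)^\ep-DG^\ep,\\
\mathcal C_3=D\big[(v\partial_vF^\ep)^\delta-v\partial_vF^{\ep\delta}\big].
\end{gather*}
The commutator lemma \cite[Lemma II.1]{DL} states that for a.e.\ $(\omega,t,v)$ the bracket in $\mathcal C_1$ tends to zero in $L^1_{\rm loc}(\R^d)$ as $\ep\to0$. Its $L^1_x$ norm is at most $C\|\nabla u(t)\|_{L^1_x}$, so dominated convergence applies.

The variation of $F$ in $v$ is at most $1$. Hence $\int_{-K}^K|G|\,dv\le C_K$ uniformly in $(\omega,t,x)$ and $\delta\le1$, and
\[
\int_0^T\!\!\iint_{|v|\le K}|\mathcal C_2|\le C_K\sup_{|y|\le\ep}\|D(\cdot,\cdot+y)-D\|_{L^1_{t,x}},\qquad\int_0^T\!\!\iint|\mathcal C_3|\le\delta\|D\|_{L^1_{t,x}} .
\]
Thus $\E|\mathcal C|\to0$ in $L^1_{\rm loc}$ when first $\delta\to0$ and then $\ep\to0$.

For fixed $\ep$, the second term on the right of \eqref{eq:ito} converges in $L^1_{\rm loc}$, as $\delta\to0$, to
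\[
\E\big[2aF^\ep\Delta F^\ep+b^2|\nabla F^\ep|^2\big]=a\Delta\E(F^\ep)^2 .
\]
Finally, $0\le\E[\hat Vm^{\ep\delta}]\le2\bar m^{\ep\delta}$. Along subsequences, these measures converge in the iterated limit to some $\tilde m$ with $0\le\tilde m\le2\bar m$. We conclude that
\[
\sigma:=\cL\,\E F^2-\delta_{t=0}F_0^2-\partial_v\tilde m
\]
is a non-negative distribution, hence a Radon measure. Subtracting from the equation for $\E F$ gives \eqref{eq:w} with $\hat m=\bar m-\tilde m$.

\step{Step 3: No flux through infinity}
Let $0\le\phi\in C_c^\infty(\R)$. We argue as for \eqref{eq:bal}, using monotone convergence in the term containing $\sigma$. For a.e.\ $t$ this gives
\begin{equation}\label{eq:wbal}
\iint\phi w(t)+\int_{[0,t]}\phi\,d\sigma=\iint\phi w_0-\int_{[0,t]}\phi'\,d\hat m-\int_0^t\!\!\iint vD\phi'w .
\end{equation}
Let $K\ge\max\{1,2v_0\}$ be so large that $f_0=0$ for $|v|\ge K/8$. Constants below may depend on $f$ and $m$, but not on $K$.

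First take $\phi=\zeta(v/K)$, where $0\le\zeta\in C_c^\infty((1/8,8))$ equals $1$ on $(1/4,4)$. Use this function in \eqref{eq:wbal}, and also in \eqref{eq:bal} for $\bar f$. Since $w,|\bar f|\le1$, we find
\begin{equation}\label{eq:sig}
\sigma(KJ)+\operatorname*{ess\,sup}_{t\le T}\iint\zeta(v/K)\bar f(t)\lesssim K^{-1}\|\bar m\|+K\|D\|_{L^1_{t,x}}\lesssim K .
\end{equation}
Let $N=\int_{1/4}^{1/2}\bar f(t,x,Kv)\,dv$. Then $N\le1$, and $\|N\|_{L^\infty_t(L^1_x)}\lesssim1$ by \eqref{eq:sig}, so $\|N\|_X\lesssim1$. By \eqref{eq:mom}, $\|N\|_{L^1_{t,x}}\le C_sK^{-2s}$ for every $s$. Hence $\|N\|_Y\le C_sK^{-s}$ by \eqref{eq:holder}.

The map $z\mapsto z-z^2$ is $1$-Lipschitz on $[0,1]$, and $F$ is monotone in $v$. Consequently $w^K(t,x,v)=w(t,x,Kv)$ and its variation on $J$ are both at most $4N$. By \eqref{eq:scale}, \eqref{eq:w} and \eqref{eq:sig}, the measures in the equation for $w^K$ on $J$ have total variation at most
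\[
K^{-2}\|\bar m\|+K^{-1}\sigma(KJ)\lesssim1 .
\]
Lemma \ref{lem:reg}, with the first entry of the minimum, therefore gives $[w^K]_I\lesssim1$.

Now take $\phi=\phi_1(v/K)$, where $\phi_1$ is smooth and even and $1_{[-1,1]}\le\phi_1\le1_{[-2,2]}$. By Lemma \ref{lem:flux}, the contribution of $v>0$ to the last term of \eqref{eq:wbal} has absolute value
\[
K\Big|\int_0^t\!\!\iint1_I\,v\phi_1'(v)\,D\,w^K\Big|\lesssim K\,[w^K]_I^{1-\nu}\|N\|_Y^\nu\le C_sK^{1-\nu s}.
\]
For $s>1/\nu$ this tends to zero as $K\to\infty$. The contribution of $v<0$ is treated by symmetry. The term containing $\hat m$ is $O(K^{-1}\|\bar m\|)$. Dropping $\sigma$ and letting $K\to\infty$ along a sequence in \eqref{eq:wbal} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be given by Proposition \ref{prop:gen}. Since $|\chi(\rho_0)|=\chi(\rho_0)^2$, Lemma \ref{lem:ren} shows that $f+1_{v<0}\in\{0,1\}$ almost everywhere. This function is non-increasing in $v$, and $f$ is integrable. Hence $f=\chi(\rho)$ with $\rho=\int f\,dv$, so $\rho$ is a kinetic solution. Its $L^s$ bounds follow from Proposition \ref{prop:gen} and the identity $|\rho|^s=s\int|v|^{s-1}|f|\,dv$.

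For uniqueness we use Perthame's argument \cite{P}. If $\rho^1,\rho^2$ are kinetic solutions, then $f=\frac12(\chi(\rho^1)+\chi(\rho^2))$ is a generalized kinetic solution, and $|f|-f^2=\frac14|\chi(\rho^1)-\chi(\rho^2)|$. Lemma \ref{lem:ren} gives
\begin{equation}\label{eq:meancontr}
\E\|\rho^1(t)-\rho^2(t)\|_{L^1_x}\le\|\rho_0^1-\rho_0^2\|_{L^1_x}\qquad\text{for a.e.\ }t.
\end{equation}

It remains to remove the expectation, for which we follow Crandall/Tartar \cite{CT}. Let $\rho^3_0=\max\{\rho^1_0,\rho^2_0\}$, and let $\rho_n^i$ be the approximate solutions starting from $\rho_0^i$. They conserve mass almost surely, by \eqref{eq:path} with $\zeta=1$. They also satisfy \eqref{eq:meancontr}. For $i=1,2$ we thus have
\[
\E\int|\rho^3_n-\rho^i_n|(t)\,dx\le\int(\rho_0^3-\rho_0^i)\,dx=\E\int(\rho^3_n-\rho^i_n)(t)\,dx,
\]
so that $\rho_n^3\ge\rho_n^i$. Consequently, a.e.\ in $\Omega\times[0,T]$,
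\[
\iint|\chi(\rho^1_n)-\chi(\rho^2_n)|=\int|\rho_n^1-\rho_n^2|\,dx\le\int(2\rho_n^3-\rho_n^1-\rho_n^2)\,dx=\|\rho_0^1-\rho_0^2\|_{L^1_x}.
\]
This bound is stable under weak-$*$ limits of the kinetic functions. By uniqueness, those limits are $\chi(\rho^1)$ and $\chi(\rho^2)$, which proves \eqref{eq:contr}.
\end{proof}

\section{Appendix: supercritical drifts}

Focusing drifts are the usual source of counterexamples in the linear theory, see \cite{BFGM}. We use one which collapses faster than the diffusive scale.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $d/p+2/q>1$, there is $\theta\in(0,1/2)$ with $\theta(1+d/p)>1-1/q$. Fix $V\in C_c^\infty(\R^d;\R^d)$ with $V(y)=y$ for $|y|\le2$. For $t_*\in(0,T)$ to be chosen, let
\[
R(t)=(t_*-t)^\theta,\qquad u(t,x)=\dot R(t)\,V(x/R(t))\qquad(t<t_*),
\]
and let $u=0$ for $t\ge t_*$. Then
\[
\|u(t)\|_{L^p_x}=C(t_*-t)^{\theta(1+d/p)-1},\qquad\|u(t)\|_{W^{1,1}_x}\le C|\dot R|(R^d+R^{d-1}).
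\]
Thus $u\in L^q_t(L^p_x)\cap L^1_t(W^{1,1}_x)$. Let $\rho_0\ge0$ be smooth, of mass one, and supported in $\{|x|<R(0)\}$.

Suppose that $\rho$ is a kinetic solution. For $T'<t_*$, both $u$ and $D$ are bounded on $[0,T']$. Applying \eqref{eq:contr} on $[0,T']$ to $\rho$ and the zero solution gives $\|\rho(t)\|_{L^1_x}\le1$ for a.e.\ $(\omega,t)$ with $t<t_*$.

Choose a smooth $\Phi$ with $1_{|y|\le1}\le\Phi\le1_{|y|\le2}$ and set $\varphi(t,x)=\Phi(x/R(t))$. Then $\partial_t\varphi+u\cdot\nabla\varphi=0$. Test \eqref{eq:mean} up to a time $t<t_*$ with $\varphi(t,x)\phi_1(v/K)$, where $\phi_1$ is the cutoff used above. The terms containing $\phi_1'$ vanish as $K\to\infty$, because $D$ is bounded up to time $t$, $\bar f$ is integrable and $\bar m$ is finite. We obtain, for a.e.\ $t<t_*$,
\[
\E\int\rho(t)\varphi(t)\,dx=1+\int_0^t\!\!\iint a\bar f\Delta\varphi\ge1-\|a\|_{L^\infty}\|\Delta\Phi\|_{L^\infty}\frac{t_*^{1-2\theta}}{1-2\theta}.
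\]
Choose $t_*$ so small that the right-hand side is at least $1/2$. On average, half of the mass then remains in the shrinking ball $\{|x|\le2R(t)\}$. By H\"older's inequality,
\[
\E\int|\rho(t)|^s\,dx\ge c_s\,(t_*-t)^{-\theta d(s-1)}\qquad\text{with }c_s>0 .
\]
For large $s$ this is not integrable in time, which contradicts \eqref{eq:mom}.
\end{proof}

\end{document}
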